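\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{setup}[prop]{Set-up}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\title{The Hassett divisors $\cC_{50}$ and $\cC_{56}$ are unirational}
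\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Special cubic fourfolds, unirationality, kernel bundle, theta characteristic}
\subjclass[2020]{14J35, 14J10, 14M20, 13D02}

\begin{document}

\begin{abstract}
Given a curve of degree $12$ in $\PP^5$ and a square root of $K(1)$, we construct a cubic fourfold from the kernel bundles of the projections of the curve to $\PP^4$. We show that the general special cubic fourfold of discriminant $50$ or $56$ arises in this way, from a curve of genus $8$ or $9$. As an application, we prove that the moduli spaces of these cubic fourfolds are unirational.
\end{abstract}

\maketitle

\section*{Introduction}

A smooth cubic fourfold $X\subset\PP^5$ with hyperplane class $h$ is \emph{special of discriminant $d$} if $h^2$ lies in a saturated rank two sublattice of
\[
H^4(X,\mathbb Z)\cap H^{2,2}(X)
\]
of discriminant $d$. Hassett \cite{Has} proved that such cubics exist exactly when $d>6$ and $d\equiv0,2\pmod 6$, and that they form an irreducible divisor $\cC_d$ in the moduli space. It is natural to ask for which $d$ one can write down the general member of $\cC_d$ with free parameters, that is, for which $d$ the divisor is unirational.

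The first cases are classical: the cubic contains a plane, a scroll or a Veronese surface. Nuer \cite{Nuer} treated the range $d\le38$ and the case $d=44$. Lai \cite{Lai} proved that $\cC_{42}$ is uniruled, and Farkas and Verra \cite{FV} that it is unirational. In the opposite direction, Tanimoto and V\'arilly-Alvarado \cite{TV} showed that $\cC_d$ is of general type for large $d$, and that $\cC_{86}$ already has non-negative Kodaira dimension. They left twenty values of $d$ open, starting with $48,50,54,56$. To our knowledge, no $\cC_d$ with $d\ge50$ has been shown to be unirational in the literature. We settle two of these cases.

\begin{thmIntr}\label{main}
The divisors $\cC_{50}$ and $\cC_{56}$ are unirational. Moreover, the cubic fourfolds defined over $\mathbb Q$ are Zariski dense in both.
\end{thmIntr}

The first divisor is also of interest for $K3$ surfaces: a very general point of $\cC_{50}$ determines a $K3$ surface of degree $2$ with a subgroup of order $5$ of its Brauer group \cite[\S2.7]{MSTV}.

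The earlier constructions start from a surface contained in $X$. Ours starts from a curve. For $\Gamma\subset\PP^5$ and $x\notin\Gamma$, let $V_x$ be the space of linear forms vanishing at $x$, and let
\[
M_x=\ker\bigl(V_x\otimes\OO_\Gamma\to\OO_\Gamma(1)\bigr)
\]
be the kernel bundle of the projection from $x$.

\begin{thmIntr}\label{description}
Let $g=8$ or $9$, and let $X\in\cC_{6g+2}$ be general. Then $X$ contains a smooth curve $\Gamma$ of degree $12$ and genus $g$, carrying a line bundle $N$ with $N^{2}\simeq K_\Gamma(1)$, such that
\[
X\setminus\Gamma=\bigl\{x\in\PP^5\setminus\Gamma\ \big|\ H^0(\Lambda^2M_x\otimes N)\ne0\bigr\}.
\]
Moreover, $X$ carries a reflexive sheaf $F$ of rank $2$, singular along $\Gamma$, with a resolution
\[
0\to\OO_{\PP^5}(-4)^{6}\to\OO_{\PP^5}(-3)^{18}\to\OO_{\PP^5}(-2)^{12}\to F\to0 .
\]
\end{thmIntr}

For $g=8$ the curve is a canonical curve projected from a secant line. For $g=9$ it is embedded by the series residual to a $g^1_4$.

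Let us outline the method. The locus in Theorem \ref{description} is cut out by a determinant of degree $6$. The bundle $\Lambda^2M_x\otimes N$ has a quadratic form with values in $K_\Gamma$, so by a theorem of Mumford \cite{Mum} this determinant is the square of a cubic. When the cubic is smooth, $h^2$ and $c_2(F)$ span a lattice of discriminant $6g+2$. The main work is to show that the cubics are smooth and have $19$ moduli. For this we specialize to nodal plane sextics on a Veronese surface, where the cubic can be computed by hand, and then pull the branches at the nodes apart.

The groups $H^0(\Lambda^2M_x\otimes N)$ are Koszul cohomology groups; see \cite{AN} for their behaviour under projection. The cubic is an analogue, for a self-dual module, of Reid's spinor coordinates of a Gorenstein ideal of codimension four \cite{Reid}. The idea of parametrizing square roots of line bundles by nodal determinantal curves comes from the theory of Prym moduli spaces; see \cite{Ver,FV5}.

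\textbf{Structure of the paper.} In Section \ref{sec1} we construct the cubic and compute its discriminant. In Section \ref{sec2} we work out examples from plane sextics. In Section \ref{sec3} we show that a nodal cubic comes from only finitely many sextics. In Section \ref{sec4} we study the cubic as the branches at a node move apart. In Section \ref{sec5} we construct two unirational families and prove the theorems.

We work over $\CC$, and often write line bundles on curves additively. A variety is \emph{nodal} if it has at most ordinary double points.

\section{Constructing cubic fourfolds from curves of degree $12$}\label{sec1}

\begin{setup}
A \emph{self-dual curve} of genus $g$ is a triple $(\Gamma,\varphi,N)$, where
\begin{itemize}
\item $\Gamma$ is a smooth connected projective curve of genus $g$, with canonical bundle $K$;
\item $\varphi:\Gamma\to\PP^5$ is birational onto its image, and $H=\varphi^*\OO(1)$ has degree $12$;
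\item $N$ is a line bundle with $2N=K+H$. In particular $\chi(N)=6$.
\end{itemize}
We put $M=\varphi^*\Omega_{\PP^5}(1)$ and $W_p=H^0(\Lambda^pM\otimes N)$. For $x\in\PP^5$ we put $M_x=\ker(V_x\otimes\OO_\Gamma\to H)$.
\end{setup}

For $x\notin\varphi(\Gamma)$ the bundle $M_x$ has rank $4$ and determinant $-H$. Thus $\Lambda^pM_x\otimes N$ and $\Lambda^{4-p}M_x\otimes N$ are Serre dual, and for $p=2$ the pairing is symmetric.

\begin{defn}
A self-dual curve is \emph{good} if $H^0(\Lambda^2M_x\otimes N)=0$ for some $x\notin\varphi(\Gamma)$.
\end{defn}

Contraction with the points of $\PP^5$ defines a complex
\begin{equation}\label{strand}
W_2\otimes\OO_{\PP^5}(-2)\to W_1\otimes\OO_{\PP^5}(-1)\to W_0\otimes\OO_{\PP^5}.
\end{equation}

\begin{prop}\label{construction}
Let $(\Gamma,\varphi,N)$ be good.
\begin{enumerate}
\item The spaces $W_0,W_1,W_2$ have dimensions $6,18,12$, and the last map in \eqref{strand} has cokernel $\varphi_*N$.
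\item The determinant of \eqref{strand} is the square of a non-zero cubic form $f$. A point $x\notin\varphi(\Gamma)$ lies on $X=\{f=0\}$ if and only if $H^0(\Lambda^2M_x\otimes N)\neq0$.
\item The dual of \eqref{strand} gives a resolution
\begin{equation}\label{res}
0\to P_2\to P_1\to P_0\to F\to0,\qquad P_a=W_{2-a}^\vee\otimes\OO_{\PP^5}(-2-a),
\end{equation}
of a pure sheaf $F$ with support $X$, and $\varphi(\Gamma)\subset X$. If $X$ is reduced, then $F$ is an $\OO_X$-module of rank $2$.
\item Every endomorphism of the complex $P_\bullet$ is a scalar.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $x\notin\varphi(\Gamma)$, contraction gives exact sequences
\begin{equation}\label{contr}
0\to\Lambda^pM_x\to\Lambda^pM\to\Lambda^{p-1}M_x\to0 .
\end{equation}
Choose $x$ as in the definition of a good curve. Since $\Lambda^{p+1}M_x\subset V_x\otimes\Lambda^pM_x$, we have $H^0(\Lambda^pM_x\otimes N)=0$ for $p\ge2$. By duality $H^1(\Lambda^pM_x\otimes N)=0$ for $p\le2$. Hence $H^1(\Lambda^pM\otimes N)=0$ for $p\le2$, and Riemann--Roch gives the dimensions. The same vanishing, inserted in Beilinson's spectral sequence
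\[
E_1^{-p,q}=H^q(\Lambda^pM\otimes N)\otimes\OO(-p)\ \Longrightarrow\ \varphi_*N,
\]
gives the cokernel.

(2) By \eqref{contr} we now have $H^1(M_x\otimes N)=0$ for every $x\notin\varphi(\Gamma)$. At such a point $W_1\to W_0$ is surjective with kernel $H^0(M_x\otimes N)$, and $W_2\to H^0(M_x\otimes N)$ computes the cohomology of $\Lambda^2M_x\otimes N$. We get a map of bundles of rank $12$ on $\PP^5\setminus\varphi(\Gamma)$, whose determinant is a non-zero form of degree $24-18=6$.

Consider a family of bundles of even rank on $\Gamma$, over a connected base, with a non-degenerate quadratic form with values in $K$. If one member has no sections, then the cohomology of the family is locally computed by a skew-symmetric matrix of even size (\cite{Mum}, \cite[\S7]{LS}). So our determinant is the square of a cubic, and the corank is everywhere even.

(3) The map $P_2\to P_1$ drops rank only along $\varphi(\Gamma)$, and $P_1\to P_0$ is generically surjective. The Buchsbaum--Eisenbud acyclicity criterion gives exactness. The sheaf $F$ has projective dimension at most $2$, and at most $1$ outside a curve, so it is pure of codimension $1$. Moreover
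\begin{equation}\label{ext}
\mathcal Ext^2_{\PP^5}(F,\OO(-4))\simeq\varphi_*N,
\end{equation}
so $\varphi(\Gamma)\subset X$. If $X$ is reduced, then at each of its generic points $F$ has length $2$ and needs at least two generators. Therefore $f$ annihilates $F$, and the rank is $2$.

(4) An endomorphism of \eqref{strand} acts as a scalar on $\varphi_*N$, hence on $W_0=H^0(N)$. The maps $W_{p+1}\to H^0(\OO_{\PP^5}(1))\otimes W_p$ are injective, so it acts by the same scalar on $W_1$ and $W_2$.
\end{proof}

We call $X$ the \emph{cubic of} $(\Gamma,\varphi,N)$. The complex \eqref{strand} depends only on the sheaf $\varphi_*N$. By cohomology and base change, goodness is open in flat families of such sheaves, and $P_\bullet$ and $X$ vary holomorphically. The genus need not be constant in these families.

\begin{lem}\label{embedding}
Suppose that $X$ is reduced, and smooth at $o\in\varphi(\Gamma)$. Then $\varphi^{-1}(o)$ is one reduced point, and near $o$ the sheaf $F$ is the cokernel of a map $\OO_X\to\OO_X^3$ whose entries generate the ideal of $\varphi(\Gamma)$.
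\end{lem}

\begin{proof}
Let $k$ be the length of $\varphi^{-1}(o)$. Since $F$ has depth at least $3$, it has projective dimension at most $1$ over $\OO_{X,o}$. By \eqref{ext}, the sheaf $\mathcal Ext^1_X(F,\OO_X)$ is a twist of $\varphi_*N$, which has $k$ generators at $o$. So the minimal presentation of $F$ is $\OO_X^k\to\OO_X^{k+2}$.

On the other hand, the fiber of $F$ at $o$ is dual to the kernel of $W_2\to W_1$ at $o$, which contains $H^0(\Lambda^2M_o\otimes N)$. As $\deg M_o=k-12$, we have $\chi(\Lambda^2M_o\otimes N)=3k$. Thus $3k\le k+2$, and $k=1$.
\end{proof}

\begin{prop}\label{chern}
Suppose that $X$ is smooth. Then $\varphi$ is an embedding, $F$ is reflexive, and
\[
c_1(F)=0,\qquad c_2(F)\cdot h^2=8,\qquad c_2(F)^2=2g+22,\qquad \chi(F,F)=2g-18 .
\]
\end{prop}

\begin{proof}
The first two assertions follow from Lemma \ref{embedding}, since $F$ is locally free away from $\Gamma$. From \eqref{res} we get
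\begin{equation}\label{hilb}
\chi(F(t))=\tfrac14(t^3-t)(t+6)=2\chi(\OO_X(t))-2(t+1)(2t+1).
\end{equation}
As $\mathrm{td}(X)=1+\frac32h+\frac54h^2+\cdots$, Riemann--Roch gives $c_1=0$, $c_2\cdot h^2=8$, $\ch_3\cdot h=6$ and $\ch_4=-1$.

By Lemma \ref{embedding}, near $\Gamma$ the derived exterior square of $F$ is the Koszul resolution of $\mathcal I_{\Gamma/X}$. Thus $\lambda^2[F]=[\mathcal I_{\Gamma/X}]$ in $K$-theory. Writing $\psi^2$ for the Adams operation, we find
\[
\ch(\mathcal I_{\Gamma/X})=\tfrac12\bigl(\ch(F)^2-\ch(\psi^2F)\bigr)=1-2\ch_3+\bigl(\tfrac12c_2^2-6\ch_4\bigr).
\]
Therefore $g=\chi(\mathcal I_{\Gamma/X})=1-18+\frac12c_2^2+6$. Finally $\chi(F,F)=4-5c_2\cdot h^2+c_2^2+4\ch_4=2g-18$.
\end{proof}

\begin{cor}\label{disc}
Suppose that $X$ is smooth. If $g=8$, then $X\in\cC_{50}$. If $g=9$, then $X\in\cC_{56}\cup\cC_{14}$, and $X$ is not a very general point of $\cC_{14}$.
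\end{cor}

\begin{proof}
The lattice $\langle h^2,c_2(F)\rangle$ has discriminant $3(2g+22)-64=6g+2$. The discriminant of its saturation exceeds $6$ and differs from $6g+2$ by a square factor. This proves everything but the last assertion.

Let $X\in\cC_{14}$ be very general. Then $X$ is Pfaffian and contains a family of quartic scrolls $\Sigma$ parametrized by a $K3$ surface. Its lattice of Hodge classes is $\langle h^2,\Sigma\rangle$, with $\Sigma^2=10$. Let $\mathcal A\subset D^b(X)$ consist of the objects $E$ with $H^*(E(t))=0$ for $t=-1,0,1$. We use the following result of Kuznetsov, in the form of \cite[\S2]{AL}: $\mathcal A$ is equivalent to the derived category of the $K3$ surface, and the points correspond, up to shift, to the twisted derived duals $\mathcal I_\Sigma^\vee(-3)$. The duality $E\mapsto E^\vee(-3)$ preserves $\mathcal A$. So the Serre functor of $\mathcal A$ is $[2]$, and no non-zero object of $\mathcal A$ is orthogonal to all the $\mathcal I_\Sigma$.

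Suppose that $X$ is the cubic of a curve of genus $9$. By \eqref{res} we have $F\in\mathcal A$. The only class of degree $8$ and square $40$ in $\langle h^2,\Sigma\rangle$ is $2\Sigma$. Together with \eqref{hilb} this gives $\ch(F)=2\ch(\mathcal I_\Sigma)$, so $\chi(\mathcal I_\Sigma,F)=\frac12\chi(F,F)=0$. Since $F\simeq\mathcal Hom(F,\OO_X)$ and $H^0(F)=0$, both $\Hom(\mathcal I_\Sigma,F)$ and $\Hom(F,\mathcal I_\Sigma)$ vanish. By Serre duality $\Ext^i(\mathcal I_\Sigma,F)=0$ for $i\ne1$, and hence for all $i$. Thus $F=0$, a contradiction.
\end{proof}

\section{The case of plane sextics}\label{sec2}

Let $Q$ be a symmetric $6\times6$ matrix of linear forms on $\PP^2$. Assume that $\det Q=0$ is an irreducible nodal sextic, and that $Q$ has corank $2$ at every node. Let $\Gamma$ be the normalization and $B$ the pull-back of $\OO_{\PP^2}(1)$. The cokernel of $Q:\OO(-2)^6\to\OO(-1)^6$ is the push-forward of a theta characteristic $\theta$ on $\Gamma$ with $h^0(\theta)=0$. Conversely, every such $\theta$ comes from such a matrix \cite[Theorem B]{Bea}.

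Composing with a Veronese embedding $\PP^2\to\PP^5$, we get a self-dual curve with $H=2B$ and $N=\theta+B$. We call it a \emph{Veronese curve}. In this section we take the embedding $u\mapsto u^2$ in $\PP(\mathrm{Sym}^2\CC^3)$, and $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.

\begin{lem}\label{system}
Let $u_1,u_2,u_3$ be a basis of $\CC^3$, let $Q_i=Q(u_i)$, and let $x=\sum\lambda_iu_i^2$ with $\lambda_1\lambda_2\lambda_3\neq0$. Then $H^0(\Lambda^2M_x\otimes N)$ is isomorphic to the space of solutions $s_i,\delta_i\in\CC^6$ of
\begin{equation}\label{sys}
\lambda_1Q_1s_1=\lambda_2Q_2s_2=\lambda_3Q_3s_3,\qquad
\lambda_iQ_i\delta_i=Q_js_k-Q_ks_j,\qquad \delta_1+\delta_2+\delta_3=0 .
\end{equation}
\end{lem}

\begin{proof}
Rescaling $u_i$ and $s_i$ by $\sqrt{\lambda_i}$, and $\delta_i$ by $\sqrt{\lambda_1\lambda_2\lambda_3}$, we may assume that all $\lambda_i=1$. Then $V_x$ is the representation of $\mathrm{SO}_3$ on traceless symmetric matrices. Regard $M_x$ as the kernel of $V_x\otimes\OO\to\OO(2)$ on $\PP^2$. There are equivariant exact sequences
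\[
0\to\OO(-3)\to V_x\otimes\OO(-1)\to M_x\to0,\qquad
0\to\Lambda^2M_x\to\Lambda^2V_x\otimes\OO\to M_x(2)\to0 .
\]
The first is the Pfaffian resolution \cite{BE} of the ideal apolar to a smooth conic. They give $H^0(\Lambda^2M_x)=0$ and
\[
H^1(\Lambda^2M_x(-1))=V_x,\qquad H^1(\Lambda^2M_x)=(V_x\otimes\CC^3)/\Lambda^2V_x\simeq V_x .
\]
Multiplication by linear forms is a non-zero equivariant map $\CC^3\otimes V_x\to V_x$. Up to a scalar, it is therefore the action of $\mathfrak{so}_3\simeq\CC^3$.

Tensoring the resolution of $N$ with $\Lambda^2M_x$, we see that $H^0(\Lambda^2M_x\otimes N)$ is the kernel of $\sum J_i\otimes Q_i$ on $V_x\otimes\CC^6$, where the $J_i$ are the standard generators of $\mathfrak{so}_3$. Write an element of $V_x\otimes\CC^6$ as a matrix $(S_{ab})$ of vectors, and put $s_i=S_{jk}$ and $\delta_i=S_{jj}-S_{kk}$. The equations of the kernel become \eqref{sys}.
\end{proof}

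Let $o\in\PP^5$ be the image of a node $P$ of a good Veronese curve, and suppose that $X$ is nodal. By Lemma \ref{embedding}, $X$ is singular at $o$. Its tangent cone is given by a quadratic form $q$ on $T_o\PP^5$. Let $\Pi$ be the tangent plane of the Veronese surface. If $q|_\Pi$ is non-degenerate, then $q|_{\Pi^\perp}$ defines a non-degenerate form $S$ on
\[
T_o\PP^5/\Pi\simeq\mathrm{Sym}^2T_P\PP^2 .
\]
This space also carries the discriminant form $\Delta$, which vanishes exactly on the squares.

\begin{prop}\label{example}
For $\nu=0,1,2$ there is a good Veronese curve with $\nu$ nodes such that
\begin{enumerate}
\item $X$ is nodal, its singular points are the $\nu$ nodes of the curve, and $q|_\Pi$ is non-degenerate at each of them;
\item if $\nu=2$, then at both nodes $\alpha S+\beta\Delta$ has rank at least $2$ for all $(\alpha,\beta)\ne(0,0)$, and the line through the nodes meets the sextic in two further distinct points.
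\end{enumerate}
\end{prop}

\begin{proof}
Regard the quaternion units $\qi,\qj,\qk$ as traceless complex $2\times2$ matrices. For small $\tau=(\tau_1,\tau_2,\tau_3)$ put
\[
Q_\tau=v_1\qi\begin{pmatrix}\tau_1&0&0\\0&2&1\\0&1&2\end{pmatrix}
+v_2\qj\begin{pmatrix}2&0&1\\0&\tau_2&0\\1&0&2\end{pmatrix}
+v_3\qk\begin{pmatrix}2&1&0\\1&2&0\\0&0&\tau_3\end{pmatrix}.
\]
This $6\times6$ matrix becomes symmetric when each block is multiplied on the left by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, which changes neither the cokernel nor \eqref{sys}. Using automorphisms of the quaternions, one sees that the cokernel is preserved by sign changes of the $v_i$, and by simultaneous permutations of the $v_i$ and the $\tau_i$. We have
\begin{equation}\label{sextic}
\det Q_0=36\Bigl(\sum_{a\ne b}v_a^4v_b^2+6v_1^2v_2^2v_3^2\Bigr).
\end{equation}
This is a smooth cubic in the $v_i^2$, transverse to the coordinate lines. So the singularities of the sextic are three nodes, at the coordinate points $e_i$.

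By symmetry, a singular point of $\det Q_\tau$ near $e_i$ must be $e_i$ itself, and $\det Q_\tau(e_i)=9\tau_i^2$. Hence $Q_\tau$ defines a Veronese curve whose nodes are the $e_i$ with $\tau_i=0$. On $\PP^5$ we use the coordinates $x_i=v_i^2$ and $y_i=v_jv_k$.

\smallskip\noindent\emph{Two plane sections.}
We solve \eqref{sys} with $u_2=e_2$ and $u_3=e_3$ in two cases:
\[
\text{(A)}\quad \tau=(\epsilon,0,0),\ \epsilon\neq0,\ u_1=e_1;\qquad\qquad
\text{(B)}\quad \tau=0,\ u_1=e_1+e_2 .
\]
Put $m_i=1/\lambda_i$. The second block row of $Q_2$ and the third block row of $Q_3$ vanish. So the common value of the $\lambda_iQ_is_i$ is $(3\mu,0,0)$ for some $\mu\in\CC^2$. Below, every quaternion is understood to be applied to $\mu$. The first group of equations determines $s_1$ and gives
\[
s_2=(-2\qj m_2,\ \sigma_2,\ \qj m_2),\qquad s_3=(-2\qk m_3,\ \qk m_3,\ \sigma_3).
\]
The solvability of the equations for $\delta_3$ and $\delta_2$ determines $\sigma_2$ and $\sigma_3$. The second entry of $\delta_2$ and the third entry of $\delta_3$ are free. Thus the only remaining condition is that the first entries $\delta_i'$ of the $\delta_i$ add up to zero. Substitution gives the following values.
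\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
&\text{(A), with }\rho=3m_1/\epsilon&\text{(B), with }\rho=m_1/4\\\hline
s_1&\rho\,(-\qi,0,0)&\rho\,(-\qi-7\qj,\ -\qi-\qj,\ 2\qi+2\qj)\\
\sigma_2&\qj(\rho-2m_2)&-(3\qi+3\qj)\rho-2\qj m_2\\
\sigma_3&\qk(\rho-2m_3)&(9+3\qk)\rho-2\qk m_3\\
\delta_1'&\frac13\rho\,(2\rho-6m_2-6m_3)&\rho\,\bigl(12\rho-(4+16\qk)m_2+(2-10\qk)m_3\bigr)\\
\delta_2'&\frac13m_2\bigl((3-4\epsilon)m_3-6\rho\bigr)&m_2\bigl((16\qk-4)\rho+(1+2\qk)m_3\bigr)\\
\delta_3'&\frac13m_3\bigl((3-4\epsilon)m_2-6\rho\bigr)&m_3\bigl((2+10\qk)\rho+(1-2\qk)m_2\bigr)
\end{array}
\]
Adding the last three rows, we find that \eqref{sys} has a non-zero solution exactly on the conics
\begin{align*}
q_A&=9\lambda_2\lambda_3-18\epsilon\lambda_1(\lambda_2+\lambda_3)+(3-4\epsilon)\epsilon^2\lambda_1^2,\\
q_B&=3\lambda_2\lambda_3+4\lambda_1\lambda_2-8\lambda_1\lambda_3+8\lambda_1^2 .
\end{align*}
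Both conics are smooth. In particular $Q_0$ is good, so $Q_\tau$ is good for small $\tau$. Let $f_\tau$ be its cubic form.

\smallskip\noindent\emph{The cubic $f_0$.}
In case (A), the restriction of $f_\tau$ to the plane $y=0$ is $q_A(x)$ times a coordinate. By the symmetry exchanging the indices $2$ and $3$, it is $x_1q_A(x)$ up to a scalar. So $f_\tau$ is invariant, and not only semi-invariant, under this transposition and the sign changes. Letting $\epsilon\to0$, we see that $f_0$ is invariant under all permutations and sign changes, and restricts to a multiple of $x_1x_2x_3$ on $y=0$. Hence
\[
f_0=a\,x_1x_2x_3+\sum x_i\bigl(b\,y_i^2+c\,y_j^2+c\,y_k^2\bigr)+e\,y_1y_2y_3 .
\]
On the plane of case (B) this is $\lambda_1\bigl(a\lambda_2\lambda_3+c\lambda_1\lambda_2+(a+b)\lambda_1\lambda_3+2c\lambda_1^2\bigr)$. Comparing with $q_B$, we may take $(a,b,c)=(3,-11,4)$. Since $f_0$ vanishes on the sextic \eqref{sextic}, we have $a+3b+e=6c$. Therefore
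\[
f_0=3x_1x_2x_3+\sum x_i\bigl(4y_j^2+4y_k^2-11y_i^2\bigr)+54y_1y_2y_3 .
\]

\smallskip\noindent\emph{The singularities of $f_0$.}
The three points $e_i^2$ are ordinary double points, with $q|_\Pi=4y_j^2+4y_k^2$. We claim that there are no other singular points. Put $\sigma=\sum x_i$, $\sigma'=\sum y_i^2$, $\ell_i=4\sigma-15x_i$ and $p=x_1x_2x_3$. A singular point satisfies
\[
3x_jx_k+4\sigma'-15y_i^2=0,\qquad y_i\ell_i+27y_jy_k=0 .
\]
If one $y_i$ vanishes then two do, say $y_2=y_3=0$. If also $y_1=0$, we get the points $e_i^2$. Otherwise the first equations give $(x_1:x_2:x_3)=(-4:11:11)$, contradicting $\ell_1=0$.

Suppose that no $y_i$ vanishes. Multiply the equations by $x_i$ and $y_i$ respectively, and sum over $i$. This gives $p=9y_1y_2y_3\neq0$, and then
\[
x_i(4\sigma'-15y_i^2)=y_i^2\ell_i=-3p,\qquad \ell_1\ell_2\ell_3=-3^7p .
\]
In particular $\sigma'x_i=\sigma y_i^2$. So either $\sigma=0$, or $x_i\ell_i$ is independent of $i$. In the second case $(x_1:x_2:x_3)$ is $(1:1:1)$ or a permutation of $(11:11:-7)$. In these three cases $\ell_1\ell_2\ell_3/p$ equals $-15^3$, $-27$ and $-15^3\cdot7/11$. None of these is $-3^7$, which proves the claim.

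\smallskip\noindent\emph{Smoothing some of the nodes.}
For small $\tau$, the function $f_\tau/x_i^3$ has a unique critical point near $e_i^2$. It is non-degenerate, and by symmetry it lies on $y=0$. Let $\gamma_i(\tau)$ be the critical value. The singular points of $f_\tau$ are those of the three critical points for which $\gamma_i(\tau)=0$.

Since $q_A$ is smooth, $\gamma_1(\epsilon,0,0)\ne0$ for $\epsilon\neq0$. By symmetry, each $\gamma_i$ is non-zero on the $\tau_i$-axis away from the origin. By Lemma \ref{embedding}, $\gamma_i$ vanishes when $\tau_i=0$. So a general small $\tau$ with $\nu$ vanishing coordinates satisfies (1).

For (2) take $\tau=(\epsilon,0,0)$. The line through the nodes is $v_1=0$, and the sextic restricts to $v_2^2v_3^2(v_2^2+v_3^2)$ on it. At $e_2^2$, the formula for $q_A$ and the invariance under sign changes give
\[
S=3x_1x_3-6\epsilon x_1^2+b'y_2^2,\qquad \Delta=x_1x_3-y_2^2,
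\]
with $b'$ close to $-11$. Only multiples of $S-3\Delta=-6\epsilon x_1^2+(b'+3)y_2^2$ could have rank less than $2$, and this form has rank $2$. The node $e_3^2$ is symmetric to $e_2^2$.
\end{proof}

\section{A finiteness statement}\label{sec3}

For a smooth sextic with smooth cubic we have $\chi(F,F)=2$, which makes $F$ rigid. We need a version of this for nodal cubics, and we obtain it from matrix factorizations.

\begin{prop}\label{finite}
Let $X\subset\PP^5$ be a nodal cubic. The good Veronese curves with cubic $X$ give only finitely many sheaves $\varphi_*N$, up to isomorphism.
\end{prop}

\begin{proof}
Take such a curve, and let $d$ be the differential of \eqref{res}. Since $f$ annihilates $F$, there are maps $s:P_a\to P_{a+1}(3)$ with $ds+sd=f$. Then $ds^2=0$ on $P_0$, so $s^2=0$. Hence $\Phi=d+s$ satisfies $\Phi^2=f$. Consider the complex
\[
\mathcal E^i=\bigoplus_{a-b+2j=i}\mathcal Hom(P_a,P_b)(3j)\qquad(j\in\mathbb Z),
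\]
whose differential is the graded commutator with $\Phi$. Put $E^i=H^0(\PP^5,\mathcal E^i)$ and $e^i=\dim H^i(E)$.

\smallskip\noindent\emph{Low degrees.}
For degree reasons the summands with $j<0$ have no sections, and $E^i=0$ for $i<0$. An element of $E^0$ is the sum of a graded endomorphism of $P_\bullet$ and a map $P_0\to P_2(3)$. If it is closed, the first part is a scalar by Proposition \ref{construction}(4). The second part then vanishes on $d(P_1)$, so it is zero. Thus $e^0=1$.

\smallskip\noindent\emph{Duality.}
The partial derivatives of $f$ annihilate the cohomology sheaves of $\mathcal E$, so these are supported at the nodes. Let $T^i$ be the space of sections of the $i$-th one. The trace identifies $(\mathcal E^i)^\vee$ with $\mathcal E^{-i}$, and $\mathcal E^{i+2}=\mathcal E^i(3)$. So $H^5(\mathcal E^i)=(E^{-i-4})^\vee$. The hypercohomology spectral sequence of $\mathcal E$ has two rows, and gives a long exact sequence
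\begin{equation}\label{les}
\cdots\to H^{2-i}(E)^\vee\to H^i(E)\to T^i\to H^{1-i}(E)^\vee\to H^{i+1}(E)\to\cdots
\end{equation}

\smallskip\noindent\emph{The inequality $e^0-e^1+e^2\ge2$.}
Suppose first that $X$ and the sextic are smooth. Shamash's construction \cite[\S7]{Eis} resolves $F$ over $\OO_X$ by the bundles $\bigoplus_{a+2j=n,\ j\ge0}P_a(-3j)|_X$, with differential $\Phi$. For $t\ge2$ the sheaf $F(t)$ has no higher cohomology, and $H^0(P_\bullet(t))$ resolves $H^0(F(t))$. It follows that $H^i(E)=\Ext^i_X(F,F)$. These groups vanish for $i\geq3$ by \eqref{les}, so $e^0-e^1+e^2=2$ by Proposition \ref{chern}.

By Proposition \ref{example} with $\nu=0$, this applies to the general matrix $Q$. Any $Q$ is a limit of general ones, and $s$ can be chosen continuously, because $H^0(P_\bullet(t))$ is a family of resolutions. Now
\[
e^0-e^1+e^2=\dim E^0-\dim E^1+\dim E^2-\rk(E^2\to E^3)
\]
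is upper semicontinuous, which proves the inequality.

\smallskip\noindent\emph{The map $H^1(E)\to T^1$ is injective.}
We use Kn\"orrer's classification \cite{Kn}, valid over any algebraically closed field of characteristic zero. Over a power series ring in five variables, every matrix factorization of a non-degenerate quadratic form is a sum of trivial ones and of copies of a single factorization, which is isomorphic to its shift. In particular $\dim T^1=\dim T^2$. By \eqref{les}, the sequence
\[
H^1(E)\to T^1\to H^0(E)^\vee\to H^2(E)\to T^2\to0
\]
is exact. So the kernel of the first map has dimension $e^1+e^0-e^2=2-(e^0-e^1+e^2)\le0$.

\smallskip\noindent\emph{Conclusion.}
The matrices and Veronese embeddings that give $X$ form a constructible set. If they gave infinitely many sheaves, there would be a family over an irreducible curve $Y$ in which $\varphi_*N$ is not generically constant. Over $\CC(Y)$ it gives $\Phi$ with $\Phi^2=f$. Apply a non-zero derivation of $\CC(Y)$ over $\CC$. Since $f$ is constant, $\dot\Phi$ is a cocycle in $E^1$.

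By Kn\"orrer's classification, over the algebraic closure of $\CC(Y)$ the completion of $\Phi$ at each node is conjugate to a factorization defined over $\CC$. Differentiating the conjugation shows that $\dot\Phi$ maps to zero in $T^1$. The injectivity just proved holds at all closed points of $Y$, hence at the generic point. So $\dot\Phi$ is a coboundary.

This says that the family is generically tangent to the orbits of the algebraic group of units of $E^0$. As the characteristic is zero, its general members lie in one orbit. Then their complexes $P_\bullet$ are isomorphic, and by \eqref{ext} so are their sheaves $\varphi_*N$. This is a contradiction.
\end{proof}

\begin{cor}\label{dimension}
Consider the Veronese curves with $\nu$ nodes close to the one in Proposition \ref{example}. The Zariski closure in $|\OO_{\PP^5}(3)|=\PP^{55}$ of the $\mathrm{PGL}_6$-translates of their cubics has dimension at least $54-\nu$.
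\end{cor}

\begin{proof}
These cubics are nodal. Sextics with $\nu$ nodes depend on $27-\nu$ parameters, and Veronese surfaces on $27$. The curve determines the surface, which is the intersection of the quadrics containing it. So the sheaves $\varphi_*N$ depend on $54-\nu$ parameters, and Proposition \ref{finite} applies.
\end{proof}

\section{Separating the branches}\label{sec4}

\begin{setup}\label{family}
Let $g=8$ or $9$, and fix the Veronese curve of Proposition \ref{example} with $10-g$ nodes. Put $G=K-2B$. By adjunction, $|G|$ is cut out by the lines through the nodes.
\begin{itemize}
\item If $g=8$, then $G$ is the sum of two distinct points and $h^0(G)=1$. Let $\mathcal B$ be the deformation space of $\Gamma$ with these two points. It is smooth of dimension $23$.
\item If $g=9$, then $|G|$ is a base point free $g^1_4$. Let $\mathcal B$ be the deformation space of the cover $\Gamma\to\PP^1$, modulo automorphisms of $\PP^1$. It is smooth of dimension $21$.
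\end{itemize}
We regard $\mathcal B$ as an analytic germ with base point $0$. The bundle $H_b=K_b-G_b$ has exactly six sections for all $b\in\mathcal B$, and $N$ extends uniquely to a square root of $K_b+H_b$. Choosing bases of sections, we get good self-dual curves $(\Gamma_b,\varphi_b,N_b)$ with cubics $X_b=\{f_b=0\}$.
\end{setup}

Let $o$ be a node of $\varphi_0(\Gamma)$. Near $o$ there are coordinates $(z_1,z_2,w)\in\CC^2\times\CC^3$, depending holomorphically on $b$, in which the two branches of $\varphi_b(\Gamma_b)$ are
\[
\{z_2=0,\ w=0\},\qquad\{z_1=0,\ w=t(b)\},\qquad\text{with }t(0)=0 .
\]
Indeed, we may project to $\Pi$ and take the images of the branches as axes. The branches are then graphs $w=\alpha(z_1)$ and $w=\beta(z_2)$, and we replace $w$ by $w-\alpha(z_1)-\beta(z_2)+\beta(0)$. For $b=0$ the $w$-space is $T_o\PP^5/\Pi$.

An affine equation of $X_b$ has a unique critical point near $o$. Let $\gamma(b)$ be the critical value. Near $o$, the cubic $X_b$ is smooth if $\gamma(b)\neq0$, and has one ordinary double point otherwise.

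\begin{lem}\label{critical}
We can write $\gamma(b)=\gamma_b(t(b))$, where $\gamma_b$ is a quadratic form on $\CC^3$ depending holomorphically on $b$. The function $\gamma$ is not identically zero. If $g=8$, then $\gamma_0$ does not vanish on the square of a general tangent vector to $\PP^2$ at the node.
\end{lem}

\begin{proof}
We first check that $\{t=0\}$ has codimension $3$ in $\mathcal B$. On this locus $\varphi_b$ identifies two points $u',u''$. By Riemann--Roch, $h^0(G_b+u'+u'')=g-6$.
\begin{itemize}
\item If $g=8$, this is a base point free $g^1_4$, close to the pencil of lines through the other node, and $G_b$ lies in a fiber. Such data have at most $19+1=20$ moduli.
\item If $g=9$, this is a $g^2_6$ close to $B$. It maps $\Gamma_b$ to a sextic with one node, and $|G_b|$ is cut out by the lines through that node. Such sextics have $18$ moduli.
\end{itemize}
So the eight equations of the two branches form a regular sequence on $\PP^5\times\mathcal B$, and the intersection of the two ideals is their product. Since $X_b$ contains both branches,
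\[
f_b=(z_2,\ w)\ a(z,w,b)\ (z_1,\ w-t(b))^{T}
\]
for a holomorphic $4\times4$ matrix $a$.

Treat $t$ as an independent variable in this expression. For $t=0$ the critical point is the origin, and the critical value vanishes together with its first derivatives in $t$. This gives the forms $\gamma_b$, and shows that $\gamma_0(t)$ is the critical value obtained by replacing $a$ with $a(0)$.

The coefficient of $z_1z_2$ is non-zero, because $q|_\Pi$ is non-degenerate. Eliminating $z_1$ and $z_2$ leaves an expression $w(S+J)(w-t)^T$. Here $J$ is skew-symmetric, and setting $t=0$ shows that the symmetric part is the form $S$ of Section \ref{sec2}. Choose coordinates in which $S$ is the identity, so that $J$ is the cross product with a vector $\kappa$. Then
\[
-4\gamma_0(t)=t\,(1-J^2)\,t^T=(1+\kappa\cdot\kappa)\,S(t)-(\kappa\cdot t)^2 .
\]
This form is not zero, since $S$ has rank $3$. The components of $t(b)$ form a regular sequence, so a quadratic relation among them has all its coefficients in the maximal ideal. Hence $\gamma\not\equiv0$.

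Finally, if $\gamma_0$ vanished on all squares, it would be a non-zero multiple of $\Delta$. The formula would then give a non-trivial combination of $S$ and $\Delta$ of rank at most $1$. For $g=8$ this contradicts Proposition \ref{example}(2).
\end{proof}

\section{The unirational parametrizations}\label{sec5}

We keep Set-up \ref{family}, and put $(n,m)=(7,2)$ if $g=8$ and $(n,m)=(8,4)$ if $g=9$. We will deform $\Gamma$ as a plane curve of degree $n$ with a point of multiplicity $m$.

\subsection{The plane models}
Choose three points $p_0,p_1,p_2$ on the sextic. If $g=8$, let $p_1,p_2$ be the nodes and let $p_0$ be general. If $g=9$, let $p_0$ be the node and let $p_1,p_2$ be general. Let $D_i$ be the preimage of $p_i$ in $\Gamma$. Away from the vertices, the sides of this triangle meet the sextic transversally, in divisors
\[
R_1\in|B-D_0-D_1|,\qquad R_2\in|B-D_0-D_2|,\qquad D\in|B-D_1-D_2|
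\]
of degrees $3$, $3$ and $m$. The quadratic transformation centered at the $p_i$ is given on $\Gamma$ by $L=2B-D_0-D_1-D_2$. It maps $\Gamma$ to a curve of degree $n$. The singularities of this curve are an ordinary $m$-fold point $r$, with preimage $D$, and two ordinary triple points, with preimages $R_1$ and $R_2$.

Let $\cS$ be the germ of the deformation space of the immersion $\Gamma\to\mathrm{Bl}_r\PP^2$, with $\Gamma$ allowed to vary. The normal bundle has degree $2g-2+3n-m\ge2g+17$, so it remains non-special after subtracting any $12$ points. This has the following consequences.
\begin{itemize}
\item The germ $\cS$ is smooth of dimension $g-1+3n-m$.
\item The loci $\cS_1$ and $\cS_2$ where the first and second triple points persist are smooth transverse divisors.
\item Outside $\cS_1\cup\cS_2$ the image $C\subset\mathrm{Bl}_r\PP^2$ has exactly six nodes $o_1,\dots,o_6$, and they move independently. So for a general point of $\cS$ the points $r,o_1,\dots,o_6$ are in general position.
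\end{itemize}

The class $L$ of a line and the preimage $D$ of $r$ are defined over all of $\cS$. Put
\begin{equation}\label{G}
G=D\quad(g=8),\qquad\qquad G=L-D\quad(g=9).
\end{equation}
At the base point this agrees with Set-up \ref{family}. We get a map $\cS\to\mathcal B$, and so a cubic $X_b$ for each $b\in\cS$. By construction, every nearby Veronese curve with $10-g$ nodes occurs in $\cS_1\cap\cS_2$, up to projective equivalence.

\begin{prop}\label{big}
For general $b\in\cS$ the cubic $X_b$ is smooth. The Zariski closure $Z\subset\PP^{55}$ of the $\mathrm{PGL}_6$-translates of the cubics $X_b$, for $b\in\cS$, has dimension at least $54$.
\end{prop}

\begin{proof}
Note that $Z$ is irreducible, being the Zariski closure of the image of a connected manifold.

\smallskip\noindent\emph{The case $g=9$.}
For general $b$, blowing up $r,o_1,\dots,o_6$ gives a del Pezzo surface $Y$ of degree $2$. The pencil of lines through $r$ and the anticanonical system embed $Y$ in $\PP^1\times\PP^2$ as a divisor of bidegree $(2,2)$. The curve $\Gamma_b$ has class $\OO_Y(2,2)$, so it is the complete intersection of two such divisors. Its projections to the factors are given by the complete series $|G|$ and $|K-2G|$.

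Thus $(\Gamma_b,G)$ determines $Y$ up to one parameter, and $Y$ has finitely many plane models. Since $\dim\cS=28$ and $\dim\mathrm{Aut}(\mathrm{Bl}_r\PP^2)=6$, the map $\cS\to\mathcal B$ has generic rank $28-6-1=21$. By Lemma \ref{critical}, the general $X_b$ is smooth. By Corollary \ref{dimension}, $Z$ also contains a locus of singular cubics of dimension at least $53$. Hence $\dim Z\ge54$.

\smallskip\noindent\emph{The case $g=8$.}
Let $o\in\PP^5$ be the image of the node $p_1$. We claim that $X_b$ is singular near $o$ exactly when $b\in\cS_1$. At the base point, the line joining $r$ to the first triple point cuts out the divisor $D+R_1+D_1$.

Let $b\in\cS_1$. The lines through the triple point cut out a pencil containing a divisor $D+u'+u''$, with $u'+u''$ close to $D_1$. By Riemann--Roch, $\varphi_b$ identifies $u'$ and $u''$. So $t(b)=0$ and $\gamma(b)=0$.

Let $b\notin\cS_1$, and choose one of the three nodes into which the triple point splits. The lines through it cut out a base point free pencil of degree $5$. It contains a divisor $D+u'+u''+u$, with $u'+u''$ close to $D_1$ and $u$ close to a point of $R_1$. As $u$ is not a base point, Riemann--Roch gives
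\[
H^0(H_b-u'-u'')=H^0(H_b-u'-u''-u).
\]
The point $\varphi_b(u)$ stays away from $o$. Hence $\varphi_b(u')\ne\varphi_b(u'')$, and the line through these two points contains $\varphi_b(u)$. As $b\to0$, this line approaches a line joining $o$ to a point of $\varphi_0(R_1)$. The direction of any such limit line maps to a non-zero multiple of $v^2$ in $T_o\PP^5/\Pi$, where $v$ is the direction of the line $\overline{p_1p_0}$.

The $w$-coordinates of $\varphi_b(u')$ and $\varphi_b(u'')$ differ by $t(b)$. Therefore $t(b)\ne0$, and $[t(b)]\to[v^2]$ as $b\to0$. Since $p_0$ is general, $\gamma_0(v^2)\neq0$ by Lemma \ref{critical}. So $\gamma(b)\neq0$ for small $b\notin\cS_1$. This proves the claim, and the same argument applies to $p_2$ and $\cS_2$.

Let $Z_2\subset Z_1\subset Z$ be the irreducible varieties obtained like $Z$ from $\cS_1\cap\cS_2\subset\cS_1\subset\cS$. The variety $Z$ contains a smooth cubic and $Z_1$ does not. The variety $Z_1$ contains a cubic with a single ordinary double point. Such a cubic is not a limit of cubics with two singular points, so it is not in $Z_2$. Both inclusions are therefore strict, and $\dim Z_2\ge52$ by Corollary \ref{dimension}.
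\end{proof}

\subsection{Symmetric matrices}
It remains to place the general member of $\cS$ in a unirational family. Let $\mathcal P$ be the variety of tuples $(o_1,\dots,o_6,A)$ of the following kind. The $o_i$ are points of $\PP^2\setminus\{r\}$ on six distinct lines through $r$, and $A$ is a symmetric $n\times n$ matrix of linear forms with
\begin{equation}\label{conditions}
A_{ii}=0,\qquad A_{ij}(o_i)=0\qquad(1\le i\le6,\ 1\le j\le n),\qquad\qquad\rk A(r)\le n-m .
\end{equation}

\begin{lem}\label{unirational}
The variety $\mathcal P$ is irreducible and unirational. If $r\in\PP^2(\mathbb Q)$, it is unirational over $\mathbb Q$.
\end{lem}

\begin{proof}
The first two conditions are linear. They require each entry off the diagonal to vanish at no more than two of the $o_i$, which leaves its value at $r$ arbitrary. So $A\mapsto A(r)$ makes $\mathcal P$ an affine bundle over the product of an open subset of $(\PP^2)^6$ and the variety of symmetric matrices of rank at most $n-m$ whose first six diagonal entries vanish.

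These are the Gram matrices of $n$ vectors in $\CC^{n-m}$, the first six of which are isotropic. As $n-m\ge4$, the isotropic cone is irreducible, and for the split form it is rational over $\mathbb Q$.
\end{proof}

By \eqref{conditions}, the curve $\det A=0$ is singular at the $o_i$ and has multiplicity at least $m$ at $r$. Let $\mathcal P^\circ\subset\mathcal P$ be the open set where this curve is irreducible, its singularities are an ordinary $m$-fold point at $r$ and nodes at the $o_i$, and $A$ has corank $1$ at the $o_i$.

For a point of $\mathcal P^\circ$, let $C\subset\mathrm{Bl}_r\PP^2$ be the strict transform and $\Gamma$ the normalization. The cokernel $\mathcal T$ of $A:\OO(-2)^n\to\OO(-1)^n$ needs $m$ generators at $r$. So $\mathfrak m_r\mathcal T=\ell\,\mathcal T$ near $r$ for a general linear form $\ell$ through $r$, and $\mathcal T$ is the push-forward of a line bundle $\vartheta$ on $C$. Since $A$ is symmetric, $2\vartheta=\omega_C$. Define $G$ by \eqref{G}. The pull-back $\xi$ of $\vartheta$ to $\Gamma$ satisfies
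\begin{equation}\label{xi}
2\xi=(n-3)L-(m-1)D=G+4L-2D .
\end{equation}
Hence the line bundles
\begin{equation}\label{N}
H=K-G,\qquad N=K-\xi+2L-D
\end{equation}
satisfy $2N=K+H$, $\deg H=12$ and $h^0(H)\ge6$.

\begin{lem}\label{occurs}
For general $b\in\cS$, the triple $(\Gamma_b,H_b,N_b)$ comes from a point of $\mathcal P^\circ$.
\end{lem}

\begin{proof}
Define $\xi$ on $\Gamma_b$ by \eqref{N}. Then \eqref{xi} holds, so $2\xi$ is the pull-back of $\omega_C$. At the base point of $\cS$ we have $K-N=\theta-B$ and $2L-D=B+R_1+R_2$. Therefore
\[
\xi-R_1-R_2=\theta,\qquad \xi-L=\theta-D_0,
\]
and neither bundle has sections.

Each triple point splits into three nodes. We can label the preimages $o_i',o_i''$ of the nodes so that each of the six branches contains one $o_i'$. Then $\sum o_i'$ is close to $R_1+R_2$. By semicontinuity,
\begin{equation}\label{vanishing}
H^0\bigl(\xi-\textstyle\sum o_i'\bigr)=0,\qquad H^0(\xi-L)=0 .
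\end{equation}
The first bundle has degree $g-1$, so evaluation at the $o_i'$ is an isomorphism $H^0(\xi)\to\CC^6$.

At each node there are two ways, differing by a sign, of gluing $\xi$ to a square root $\vartheta$ of $\omega_C$. In suitable trivializations, $H^0(\vartheta)$ is the kernel of the $6\times6$ matrix with rows $\mathrm{ev}_{o_i'}\pm\mathrm{ev}_{o_i''}$. The sum of the determinants over all choices of signs is $2^6\det(\mathrm{ev}_{o_i'})\neq0$. So we can choose $\vartheta$ with $H^0(\vartheta)=0$.

By \cite[Theorem B]{Bea}, the push-forward of $\vartheta$ to $\PP^2$ is the cokernel of a symmetric matrix $A:\OO(-2)^n\to\OO(-1)^n$. It has corank $m$ at $r$ and corank $1$ at each $o_i$. The kernel of $A(o_i)$ is spanned by the vector $k_i\in\CC^n=H^0(\vartheta+L)^\vee$ given by evaluation at $o_i$. The $k_i$ are linearly independent, because
\[
H^1\bigl(\xi+L-\textstyle\sum(o_i'+o_i'')\bigr)=H^0(\xi-L)^\vee=0
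\]
by \eqref{vanishing}. The differential of $\det A$ at $o_i$ is a non-zero multiple of the linear form $k_i^TAk_i$, so this form vanishes. In a basis starting with $k_1,\dots,k_6$, the matrix $A$ satisfies \eqref{conditions}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{description}]
Consider the open subset of $\mathcal P^\circ$ where $h^0(H)=6$ and $(\Gamma,|H|,N)$ is a good self-dual curve with smooth cubic. It is non-empty by Proposition \ref{big} and Lemma \ref{occurs}. Let $\widetilde{\mathcal P}$ be the bundle of bases of $H^0(H)$ over it. By Lemma \ref{unirational}, $\widetilde{\mathcal P}$ is irreducible and unirational.

Taking the cubic defines a morphism $\widetilde{\mathcal P}\to\PP^{55}$. The closure of its image contains $Z$, so it has dimension at least $54$. By Corollary \ref{disc}, this closure is the irreducible hypersurface lying over $\cC_{50}$ if $g=8$, and the one lying over $\cC_{56}$ or $\cC_{14}$ if $g=9$. In the last case the image would contain a very general member of $\cC_{14}$, which Corollary \ref{disc} excludes.

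Thus $\widetilde{\mathcal P}$ dominates $\cC_{6g+2}$, which is therefore unirational. Theorem \ref{description} follows from Propositions \ref{construction} and \ref{chern}. Finally, choose coordinates so that $r\in\PP^2(\mathbb Q)$. Then $\widetilde{\mathcal P}$ is unirational over $\mathbb Q$, and the morphism to $\PP^{55}$ is defined over $\mathbb Q$. This gives the density statement.
\end{proof}

\end{document}
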